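\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\DO}{\mathrm{DO}}
\newcommand{\p}{\partial}

\title[Quantizing $(-1)$-shifted derived Poisson manifolds]
{A Short Proof of the Quantization Theorem for
$(-1)$-Shifted Derived Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrend, Peddie and Xu proved that a $(-1)$-shifted derived Poisson
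manifold with vanishing second Poisson cohomology is quantized by a
self-adjoint $\mathrm{BV}_\infty$-operator on half-densities. We give a
short proof that uses no connection, no Poincar\'e--Birkhoff--Witt map and
no differential graded Lie algebras. For any self-adjoint operator lifting
the Poisson tensor, the square is either zero or divisible by an exact
power of $\hbar$ that is odd and at least three, and one subtraction raises
this power. The same bound shows, without a Fourier transform, that the
Poisson structure of an $L_\infty$-algebroid has a canonical quantization.
\end{abstract}

\maketitle

\section*{Introduction}

Homotopy Schouten structures go back to Khudaverdian and Voronov \cite{KV},
who found one on the differential forms of any homotopy Poisson
supermanifold. Their $\mathbb Z$-graded counterparts are called
$(-1)$-shifted derived Poisson manifolds \cite{Pr2,BCSX}. Such a structure
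on a graded manifold $\cM$ is encoded by a degree $1$ function $S=Q+\Pi$ on
$T^\vee_\cM$, formal along the fibres, with $\{S,S\}=0$.

Building on Kravchenko's homotopy Batalin--Vilkovisky algebras \cite{Kr},
Behrend, Peddie and Xu \cite{BPX} define a quantization of $S$ to be a
self-adjoint $\hbar$-enhanced differential operator on half-densities with
symbol $S$ and square zero. An example of Khudaverdian and Peddie \cite{KP}
shows that there may be none. The purpose of this note is to give a short
proof of the main existence result, \cite[Theorem A]{BPX}.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
A $(-1)$-shifted derived Poisson manifold $(\cM,Q,\Pi)$ with
$\cH^2(\cM,Q+\Pi)=0$ admits a quantization.
\end{introthm}

The proof in \cite{BPX} lifts symbols by means of a torsion-free connection
and the Poincar\'e--Birkhoff--Witt map of Liao and Sti\'enon \cite{LS}. It
then restates the problem in a tower of quotient differential graded Lie
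algebras, attaches a class to each Maurer--Cartan element of the tower,
checks that the class does not depend on representatives, and identifies it
as the obstruction to lifting.

We work instead with one operator in one associative algebra. A partition
of unity gives a self-adjoint $\Delta$ with symbol $S$. If $\Delta^2\neq0$,
write $\Delta^2=\hbar^mR$ with $m$ maximal. Taking adjoints shows that $m$
is odd, and the symbol of $R$ is a cocycle because $\Delta$ commutes with
its own square. Subtracting $\hbar^{m-1}$ times a self-adjoint lift of a
primitive increases $m$, and we repeat. The only inputs are the Leibniz
rule, integration by parts and partitions of unity; no result of
\cite{BPX} is used.

For linear Poisson structures the first $\Delta$ already works, whatever
the cohomology: its square has weight at most $2$ and is divisible by
$\hbar^3$.

\begin{introthm}[Theorem \ref{thm:affine}]\label{thm:B}
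Every affine $(-1)$-shifted derived Poisson structure on a graded vector
bundle has a canonical quantization.
\end{introthm}

This contains the existence assertions of \cite[Theorems B and C]{BPX}, on
$L_\infty$-algebroids and on derived intersections, which were obtained
there by a fibrewise Fourier transform. We do not rederive the closed
formulas given there for the operators.

The ingredients have earlier sources. Cancelling a leading error by a
coboundary is the basic device of deformation theory \cite{NR}, and it also
drives \cite{BPX}. The closest short argument we know is the recursion for
a quantum BRST charge, recalled in \cite[Section 3]{ES}; it starts from a
given star product and does not address self-adjointness. The algebra of
operators used below and its symbol map appear in work of Pridham
\cite{Pr1} and Shemyakova \cite{Sh}. The use of self-adjointness to remove
every other order is found in \cite{KP,Pr1,BPX}. The weight in Theorem
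\ref{thm:B} is a combination of the gradings in \cite{Sh}, and the count is
analogous to the treatment of Dirac generating operators by \v Severa and
by Gr\"utzmann, Michel and Xu \cite{GMX}. Our contribution is to reduce the
proofs to Lemma \ref{lem:square} and the identity \eqref{eq:step}.

\subsection*{Notation}
Graded manifolds are real, $\mathbb Z$-graded and finite-dimensional, and
they carry the orientation assumed in \cite[Section 2.1]{BPX} to define
Berezinian half-densities and their scalar product. Elements are
homogeneous, $|a|$ is the degree of $a$, and infinite products are formed
degree by degree. Commutators are graded. The formal parameter $\hbar$ is
central of degree $0$.

\section{$(-1)$-Shifted Derived Poisson Manifolds}

Let $\cM$ be a graded manifold and put
$\cP=\prod_{n\geq0}\Gamma(S^nT_\cM)$. This graded commutative algebra has a
Poisson bracket of degree $0$, determined by $\{f,g\}=0$, $\{X,f\}=X(f)$
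and $\{X,Y\}=[X,Y]$ for functions $f,g$ and vector fields $X,Y$.

\begin{definition}
A \emph{$(-1)$-shifted derived Poisson structure} on $\cM$ is a degree $1$
element $S=Q+\Pi$ of $\cP$, with $Q\in\Gamma(T_\cM)$ and
$\Pi\in\prod_{n\geq2}\Gamma(S^nT_\cM)$, such that $\{S,S\}=0$. Its
\emph{Poisson cohomology} $\cH^\bullet(\cM,S)$ is the cohomology of
$(\cP,\{S,-\})$.
\end{definition}

The equation $\{S,S\}=0$ says that $Q^2=0$ and
$\{Q,\Pi\}+\frac12\{\Pi,\Pi\}=0$.

\section{Operators on Berezinian Half-Densities}

\subsection{Symbols and adjoints}

In a chart $(x^a)$, the coordinate half-density identifies half-densities
with functions. Let $\DO^{\leq n}$ be the space of differential operators
on half-densities of order at most $n$, that is, of the local form
$D=\sum_{|I|\leq n}f_I\,\p^I$. The \emph{symbol}
$\sigma_n(D)\in\Gamma(S^nT_\cM)$ is the sum of the terms with $|I|=n$, read
as a symmetric tensor. It is independent of the chart, since modulo
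functions the operators $\p_a$ transform as vector fields. The kernel of
$\sigma_n$ is $\DO^{\leq n-1}$, where $\DO^{\leq-1}=0$.

For $D\in\DO^{\leq n}$ and $E\in\DO^{\leq k}$, the rule
$[\p_a,f]=\p_a(f)$ gives $\sigma_{n+k}(DE)=\sigma_n(D)\sigma_k(E)$. Hence
\begin{equation}\label{eq:bracket}
[D,E]\in\DO^{\leq n+k-1},\qquad
\sigma_{n+k-1}([D,E])=\{\sigma_n(D),\sigma_k(E)\},
\end{equation}
because the two sides of the last formula satisfy the Leibniz rule in each
argument and agree on the generators $f$ and $\p_a$.

Integration by parts shows that the formal adjoint $D\mapsto D^+$ obeys%
\footnote{One can also take \eqref{eq:adjoint} as the definition and avoid
integrals. These rules respect the relations among the $f$ and $\p_a$, so
they define an operation in each chart. It fixes functions and changes the
sign of every Lie derivative
$\mathcal L_X=\frac12\bigl(X^a\p_a-(X^a\p_a)^+\bigr)$. Functions and Lie
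derivatives are intrinsic and generate all operators locally, so the
operation is independent of the chart.}
\begin{equation}\label{eq:adjoint}
f^+=f,\qquad \p_a^+=-\p_a,\qquad (DE)^+=(-1)^{|D||E|}E^+D^+.
\end{equation}
Thus it is an involution that preserves degree and order, and
$\sigma_n(D^+)=(-1)^n\sigma_n(D)$.

\subsection{$\hbar$-enhanced operators}

The \emph{$\hbar$-enhanced operators} form the associative algebra
$\cD=\prod_{n\geq0}\hbar^n\DO^{\leq n}$. For $a=\sum_n\hbar^na_n$ in $\cD$
put
\[
\sigma(a)=\sum_n\sigma_n(a_n)\in\cP,\qquad
a^*=\sum_n(-\hbar)^na_n^+\in\cD .
\]
Then $*$ is an involution, $\hbar^*=-\hbar$ and
$(ab)^*=(-1)^{|a||b|}b^*a^*$. We call $a$ \emph{self-adjoint} if $a^*=a$.
The formulas above, read one power of $\hbar$ at a time, give
\begin{equation}\label{eq:rules}
\ker\sigma=\hbar\cD,\qquad
\sigma(a^*)=\sigma(a),\qquad
\sigma([a,b]_\hbar)=\{\sigma(a),\sigma(b)\},
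\end{equation}
where $[a,b]_\hbar=\hbar^{-1}[a,b]$ lies in $\cD$ by \eqref{eq:bracket}.

\begin{lemma}\label{lem:lift}
Every $X\in\cP$ is the symbol of a self-adjoint element of $\cD$ of the
same degree.
\end{lemma}

\begin{proof}
Take a partition of unity $(\chi_\alpha)$ subordinate to a locally finite
atlas. Let $X_{n,\alpha}$ be the expression in the chart $\alpha$ of the
$n$th component of $X$, read as a differential operator. Then
$a=\sum_n\hbar^n\sum_\alpha\chi_\alpha X_{n,\alpha}$ has symbol $X$, and so
does $\frac12(a+a^*)$.
\end{proof}

For $a\neq0$ let $v(a)$ be the largest $m$ with $a\in\hbar^m\cD$. It exists
because elements of $\hbar^m\cD$ have no terms below $\hbar^m$. Put
$v(0)=\infty$.

\begin{lemma}\label{lem:parity}
If $a\neq0$ and $a^*=\varepsilon a$ with $\varepsilon=\pm1$, then
$(-1)^{v(a)}=\varepsilon$.
\end{lemma}

\begin{proof}
Write $a=\hbar^mb$ with $m=v(a)$, so that $\sigma(b)\neq0$. Then
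$(-1)^mb^*=\varepsilon b$. Apply $\sigma$ and use $\sigma(b^*)=\sigma(b)$.
\end{proof}

\section{Quantization of $(-1)$-Shifted Derived Poisson Manifolds}

\subsection{The main theorem}

Fix a $(-1)$-shifted derived Poisson structure $S=Q+\Pi$ on $\cM$.

\begin{definition}\label{def:quant}
A \emph{lift} of $S$ is a self-adjoint $\Delta\in\cD$ of degree $1$ with
$\sigma(\Delta)=S$. A \emph{quantization} is a lift with $\Delta^2=0$.
\end{definition}

This is the notion of \cite{BPX}, where $\sigma$ is the extended principal
symbol at $\hbar=1$. Two further conditions are listed there. The first,
$\Delta|_{\hbar=0}=0$, is automatic because $S$ has no component in
$\Gamma(S^0T_\cM)$. The second, that the symbol be nonzero, only excludes
$S=0$, which we regard as quantized by $\Delta=0$.

\begin{theorem}\label{thm:main}
If $\cH^2(\cM,S)=0$, then $S$ has a quantization.
\end{theorem}

\begin{lemma}\label{lem:square}
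If $\Delta$ is a lift and $\Delta^2\neq0$, then $v(\Delta^2)$ is odd and at
least $3$.
\end{lemma}

\begin{proof}
We have $\Delta^2=\frac\hbar2[\Delta,\Delta]_\hbar$ and
$\sigma([\Delta,\Delta]_\hbar)=\{S,S\}=0$, so $v(\Delta^2)\geq2$. Since
$\Delta$ has degree $1$, we have $(\Delta^2)^*=-\Delta^2$, and Lemma
\ref{lem:parity} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lift} there is a lift $\Delta$. Suppose that
$\Delta^2\neq0$, and write $\Delta^2=\hbar^mR$ with $m=v(\Delta^2)$. As
$\Delta$ commutes with $\Delta^2$, it commutes with $R$, and so
$\{S,\sigma(R)\}=0$. Since $R$ has degree $2$, the hypothesis and Lemma
\ref{lem:lift} give a self-adjoint $Y\in\cD$ of degree $1$ with
$\sigma(R)=\{S,\sigma(Y)\}$.

By Lemma \ref{lem:square}, $m-1$ is even and positive, so
$\Delta'=\Delta-\hbar^{m-1}Y$ is again a lift. Its square is
\begin{equation}\label{eq:step}
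(\Delta')^2=\hbar^m\bigl(R-[\Delta,Y]_\hbar\bigr)+\hbar^{2m-2}Y^2 .
\end{equation}
The term in parentheses has symbol zero, and $2m-2>m$. Hence
$v((\Delta')^2)>m$.

Repeat this step. Either it reaches a quantization, or $m$ tends to
infinity. In the second case each coefficient of $\Delta$ changes only
finitely often, since a step affects no term below $\hbar^{m-1}$. The limit
is a lift, because being a lift is a condition on each coefficient
separately. Its square is zero, because each coefficient of the square
depends on finitely many coefficients of $\Delta$ and vanishes from some
step on.
\end{proof}

\begin{remark}
Without any hypothesis on $\cH^2(\cM,S)$, every lift congruent to $\Delta$
modulo $\hbar^{m-1}\cD$ has the form $\Delta-\hbar^{m-1}Y$ with $Y$
self-adjoint. By \eqref{eq:step}, one of them has square in
$\hbar^{m+1}\cD$ if and only if the class of $\sigma(R)$ vanishes. This
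recovers the step-by-step obstructions of \cite[Section 3.3]{BPX}.
\end{remark}

\subsection{Affine structures and $L_\infty$-algebroids}

Now let $\cM$ be the total space of a graded vector bundle over a graded
manifold $\cN$, with functions that are formal power series along the
fibres. We use only charts $(x^a,\xi_i)$ in which the $x^a$ are coordinates
on $\cN$ and the $\xi_i$ are fibrewise linear. Call $S$ \emph{affine} if in
these charts it has the form
\begin{equation}\label{eq:affine}
S=\sum_J\bigl(\rho^a_J(x)\,\p_{x^a}+C^j_J(x)\,\xi_j+s_J(x)\bigr)
\odot\p_\xi^J ,
\end{equation}
where $J$ runs over multi-indices.

\begin{example}
For an $L_\infty$-algebroid $\cA$, the structure on $\cA^\vee[-1]$ is
\eqref{eq:affine} with $s_J=0$, the coefficients $\rho^a_J$ and $C^j_J$
being given by the anchors and the brackets \cite{BCSX}. For a Lie
algebroid $A$ with a $1$-cocycle $s$, the derived intersection of the graph
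of $s$ with the zero section is $(A^\vee[-1],\iota_s,\Pi_2)$, where $\Pi_2$
defines the Schouten bracket \cite{BPX}. It is affine too, with
$\iota_s=s_i(x)\,\p_{\xi_i}$.
\end{example}

Give \emph{weight} $1$ to $\hbar$ and $\xi_i$, weight $-1$ to
$\p_{\xi_i}$, and weight $0$ to $\p_{x^a}$ and to functions of $x$. Weights
add under composition and are preserved by $*$. They are also preserved by
changes of chart, which are linear in $\xi$ and have Berezinian depending
on $x$ alone. Locally, an element of $\cD$ is a series of monomials
$f(x)\,\xi^I\hbar^n\p_\xi^J\p_x^K$ with $|J|+|K|\leq n$, of weight
$|I|+n-|J|\geq0$. So all monomials of an element of $\hbar^m\cD$ have
weight at least $m$. Say that $a$ has weight $\leq w$ if all its monomials
do. Then
\begin{equation}\label{eq:weight}
a\text{ has weight}\leq w\ \text{ and }\ v(a)>w
\quad\Longrightarrow\quad a=0 .
\end{equation}

\begin{theorem}\label{thm:affine}
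An affine structure $S$ has exactly one lift of weight $\leq1$, and this
lift is a quantization.
\end{theorem}

\begin{proof}
Carry out the construction of Lemma \ref{lem:lift} with the charts above
and a partition of unity on $\cN$. By \eqref{eq:affine}, the resulting lift
$\Delta$ has weight $\leq1$. The difference of two such lifts is
self-adjoint with symbol zero, so it has $v\geq2$ by Lemma
\ref{lem:parity} and vanishes by \eqref{eq:weight}. Finally, $\Delta^2$ has
weight $\leq2$, while $v(\Delta^2)\geq3$ by Lemma \ref{lem:square}. Hence
$\Delta^2=0$ by \eqref{eq:weight}.
\end{proof}

\end{document}
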